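\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kr}{K_{\mathrm{rel}}}
\newcommand{\Mr}{M_{\mathrm{rel}}}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Global existence and blow-up for NLS with non-trivial far-field]{Global existence and small data blow-up for nonlinear Schr\"odinger equations with non-vanishing conditions at infinity}
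\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q55; Secondary: 35B44, 35A01.}
\keywords{nonlinear Schr\"odinger equation, non-vanishing conditions at infinity, global well-posedness, modulational instability, blow-up}

\begin{document}

\begin{abstract}
We study nonlinear Schr\"odinger equations on $\R^d$, $d=2,3$, with $|\psi|\to1$ at infinity and energy-subcritical nonlinearities of Kato type. Global well-posedness in the whole energy space is proven when the potential energy density is bounded below by $-C(1+|\psi|^{2+2/d})$, or when the nonlinearity grows at most quadratically. Neither stability of the background, nor a sign of the Hamiltonian, nor smallness or extra decay of the data is required. We then show that for $d=2$ small data global well-posedness fails for general subcritical nonlinearities. Every smooth, modulationally unstable nonlinearity can be modified away from the background density so that arbitrarily small perturbations of the constant state blow up in finite time. This answers, in two dimensions, a question of Antonelli, Hientzsch and Marcati.
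\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem for
\begin{equation}\label{eq:NLS}
 i\partial_t\psi=-\frac12\Delta\psi+f(|\psi|^2)\psi,\qquad x\in\R^d,\quad d=2,3,
\end{equation}
where $f(1)=0$ and $|\psi(x)|\to1$ as $|x|\to\infty$. Equations of this kind describe condensates, and light beams on a continuous wave background. The Hamiltonian is
\begin{equation*}
 \Hc(\psi)=\int_{\R^d}\frac12|\nabla\psi|^2+F(|\psi|^2)\dd x,\qquad F(\rho)=\int_1^\rho f(r)\dd r,
\end{equation*}
and the far-field condition is built into the energy space
\begin{equation*}
 \Eb(\R^d)=\{\psi\in L^1_{\mathrm{loc}}:\En(\psi)<\infty\},\qquad \En(\psi)=\int_{\R^d}|\nabla\psi|^2+(|\psi|-1)^2\dd x.
\end{equation*}
It carries the metric of \cite{AHM}, in which $\En$ is continuous and $H^1$-small perturbations are small. We work with the following class of nonlinearities.

\begin{assumption}\label{ass:K}
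The function $f\in C([0,\infty))\cap C^1((0,\infty))$ is real-valued, $f(1)=0$, and $|f(\rho)|+|\rho f'(\rho)|\le C(1+\rho^\alpha)$ for some $\alpha>0$, with $\alpha<2$ if $d=3$.
\end{assumption}

The mass of a solution is infinite. When $F$ takes negative values, the background is therefore an unlimited reservoir of potential energy, and conservation of $\Hc$ does not bound $\En$. This paper concerns the global dynamics in that situation.

\subsection{Previous well-posedness results}
The Gross--Pitaevskii equation, $f(\rho)=\rho-1$, is globally well-posed in $1+H^1$ \cite{BS} and in the energy space \cite{Gerard}. Gallo \cite{Gallo} treated smooth nonlinearities with $f'(1)>0$ and $F$ bounded below, under further growth conditions. For the energy-critical cubic-quintic equation see \cite{KOPV}.

Antonelli, Hientzsch and Marcati \cite{AHM} proved local well-posedness in $\Eb$ under Assumption \ref{ass:K} alone. Their global results \cite[Theorems 1.6--1.8]{AHM} all require $f'(1)>0$, which rules out modulational instability, together with one of the following:
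\begin{enumerate}[(a)]
\item $F\ge0$;
\item $d=3$, the leading term of $f$ is a defocusing power, $F>0$ on $(1,\infty)$, and $\psi_0=c+v_0$ with $|c|=1$ and $\RE(\bar cv_0)\in L^2$;
\item $d=3$ and the data are small.
\end{enumerate}
They ask whether small data global well-posedness holds under Assumption \ref{ass:K} alone.

More is known on the line. Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{CHKP} obtained global solutions of the quadratic equation, with either sign, on periodic backgrounds. Recently Athanassoulis \cite{Ath} proved global well-posedness for $d=1$, $f\in C^2$ and $F\ge-C(1+\rho^2)$, and for subcubic focusing powers, by estimating the net transfer of mass. Small data scattering for certain $f$ with $f'(1)=0$ and $d=1,2$ is proven in \cite{MM}. We know of no earlier large data result for $d=2,3$ with $f'(1)<0$ or with $F$ unbounded below.

\subsection{Global well-posedness results}
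Our first theorem replaces the sign conditions above by a condition on the growth at large densities.

\begin{theorem}\label{thm:global}
Let $d=2,3$ and let $f$ satisfy Assumption \ref{ass:K}. Suppose that one of the following holds for all $\rho\ge0$:
\begin{enumerate}[(G1)]
\item $F(\rho)\ge-C(1+\rho^{1+1/d})$;
\item $|f(\rho)|\le C(1+\rho^{1/2})$.
\end{enumerate}
Then \eqref{eq:NLS} is globally well-posed in $\Eb(\R^d)$. Moreover $\En(\psi(t))\le Ce^{C|t|}$, where $C$ depends only on $d$, $f$ and an upper bound for $\En(\psi_0)$.
\end{theorem}

For $d=2$, (G2) is a special case of (G1). For nonlinearities that do not oscillate at infinity, the two conditions combine into one.

\begin{corollary}\label{cor:monotone}
Let $d=2,3$, and let $f$ satisfy Assumption \ref{ass:K} and be monotone for large $\rho$. If $F(\rho)\ge-C(1+\rho^{3/2})$, then \eqref{eq:NLS} is globally well-posed in $\Eb(\R^d)$.
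\end{corollary}

\begin{example}
In cases (a) and (b), $F$ is bounded below. Theorem \ref{thm:global} thus contains both, and removes the assumptions on $f'(1)$, on the zeros of $F$, on the decay of $\RE(\bar cv_0)$ and on the dimension. More generally, it covers:
\begin{enumerate}
\item all subcritical sums of powers with defocusing leading term, whatever the sign of $f'(1)$;
\item all bounded $f$ satisfying Assumption \ref{ass:K}, such as focusing saturable laws;
\item the focusing powers $f(\rho)=1-\rho^\alpha$ with $0<\alpha\le\frac12$.
\end{enumerate}
\end{example}

Under (G1), the proof shows that collecting a mass $m$ from the background costs an amount $m^{1+2/d}$ of transport, which has to be supplied by the kinetic energy. This extends the result of \cite{Ath} for $\Eb(\R)$ to higher dimensions, with a covering argument in place of the one-dimensional identities used there. Related interpolation inequalities involving the Wasserstein distance are due to Cinti and Otto \cite{CO}. Under (G2) we use a Gronwall estimate for the $L^2$ distance to a fixed profile, as in \cite{BS,CHKP}.

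\subsection{The small data problem}
We say that \emph{small data global well-posedness} holds for $f$ if there is $\eps>0$ such that every solution with $\En(\psi_0)\le\eps$ is global. Our second theorem shows that this can fail.

\begin{theorem}\label{thm:blowup}
Let $d=2$, let $N\ge6$ be an integer, and let $g$ be a smooth real function near $\rho=1$ with $g(1)=0$ and $g'(1)<0$. There is $f\in C^\infty([0,\infty))$, satisfying Assumption \ref{ass:K} and equal to $g$ near $\rho=1$, for which \eqref{eq:NLS} has a radial solution
\[
 \psi\in 1+C\big((-\infty,T^*);H^N(\R^2)\big),\qquad T^*<\infty,
\]
with $\Hc(\psi)=0$ and
\[
 \lim_{t\to-\infty}\|\psi(t)-1\|_{H^N}=0,\qquad \lim_{t\nearrow T^*}\En(\psi(t))=+\infty.
\]
\end{theorem}

Taking $\psi(t)$ with $t\to-\infty$ as initial data gives a negative answer to the question of \cite{AHM} for $d=2$. Theorem \ref{thm:blowup} also shows that some restriction on the growth is necessary in Theorem \ref{thm:global}, even for small data. Together with a simple converse, it yields the following classification.

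\begin{corollary}\label{cor:dichotomy}
Let $d=2$, and let $g$ be a smooth real function near $\rho=1$ with $g(1)=0\ne g'(1)$. Small data global well-posedness holds for every $f$ which satisfies Assumption \ref{ass:K} and agrees with $g$ near $\rho=1$ if and only if $g'(1)>0$.
\end{corollary}

The virial arguments of \cite{Glassey,OT} rely on finite mass and do not apply here. We use Levine's concavity method \cite{Levine}, with a weight that depends on the solution and is obtained from an obstacle problem, that is, from the partial balayage \cite{GS} of the density. The weight has a bounded Hessian and is strictly superharmonic wherever the density is high. It yields an upper bound for the pressure of any solution that does not blow up. A relative energy estimate, of a kind familiar in quantum hydrodynamics \cite{BGL}, then shows that this bound is violated once the modulational instability carries the density into a range where $f$ is strongly focusing.

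\begin{remark}
Two questions are not settled here. First, the theory for finite mass suggests global existence for $f=1-\rho^\alpha$ whenever $\alpha<2/d$, and we do not reach the range $\frac12<\alpha<\frac2d$. Second, the nonlinearity in Theorem \ref{thm:blowup} grows like a high power, which is subcritical only for $d=2$. For $d=3$ the small data problem remains open outside the cases covered by \cite{AHM} and Theorem \ref{thm:global}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:transport} recalls the local theory and proves the transport estimates. These are used in Section \ref{sec:global} to prove the global results. Section \ref{sec:virial} constructs the adapted virial functional, and Section \ref{sec:blowup} contains the proof of Theorem \ref{thm:blowup}.

\subsection{Notations}
Integrals without a domain are taken over $\R^d$. We write $\|\cdot\|_p$ for the $L^p$ norm and $|\Omega|$ for Lebesgue measure. Repeated indices are summed. For a solution $\psi$ we set
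\[
 \rho=|\psi|^2,\quad a=|\psi|-1,\quad J=\IM(\bar\psi\nabla\psi),\quad K=\|\nabla\psi\|_2^2,\quad M=\int b(\rho)\dd x,
\]
where $b(s)=(s-1)^2/(s+1)$. Note that
\begin{equation}\label{eq:b}
 (\sqrt s-1)^2\le b(s)\le2(\sqrt s-1)^2,\qquad b''(s)=\frac{8}{(1+s)^3},
\end{equation}
so $K+M$ is comparable to $\En(\psi)$. The letters $c,C$ denote positive constants that may change from line to line.

\section{The local theory and the transport of mass}\label{sec:transport}

We use the following result; see \cite[Theorem 1.3 and Sections 3--4]{AHM}.

\begin{theorem}[\cite{AHM}]\label{thm:local}
Let $d=2,3$ and let $f$ satisfy Assumption \ref{ass:K}. For each $\psi_0\in\Eb$ there is a unique maximal solution $\psi\in C([0,T^*);\Eb)$ of \eqref{eq:NLS} with $\psi(0)=\psi_0$. It conserves $\Hc$, satisfies $\psi-\psi_0\in C([0,T^*);H^1)$, and depends continuously on $\psi_0$ on compact subintervals of $[0,T^*)$. If $T^*<\infty$, then $\En(\psi(t))\to\infty$ as $t\nearrow T^*$. If $\Delta\psi_0\in L^2$, then $\Delta\psi,\partial_t\psi\in C([0,T^*);L^2)$.
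\end{theorem}

We call solutions with $\Delta\psi_0\in L^2$ \emph{regular}. They are bounded on compact time intervals and satisfy $\partial_t\rho+\diver J=0$. By mollification, their data are dense in $\Eb$.

Let $p=2\alpha+2$. Assumption \ref{ass:K} gives $|F(\rho)|\le C(a^2+|a|^p)$. Since $\|a\|_{H^1}^2\le\En(\psi)$, Sobolev's inequality yields
\begin{equation}\label{eq:HE}
 |\Hc(\psi)|\le C\big(\En(\psi)+\En(\psi)^{p/2}\big).
\end{equation}

The two lemmas below follow from the continuity equation alone.

\begin{lemma}\label{lem:M}
Regular solutions satisfy $|M'|\le CK$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
We have $M'=\int b''(\rho)\nabla\rho\cdot J\dd x$ and $|\nabla\rho||J|\le2\rho|\nabla\psi|^2$. By \eqref{eq:b}, $\rho b''(\rho)$ is bounded.
\end{proof}

Let $\mathcal Q$ be the family of dyadic cubes of side one, and set
\[
 m_Q(t)=\int_Q\rho(t)\dd x,\qquad W(t)=\int_0^tK(s)^{1/2}\dd s.
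\]

\begin{lemma}\label{lem:transport}
There are $L,C>0$, depending only on an upper bound for $\En(\psi_0)$, such that regular solutions satisfy
\[
 \sum_{Q\in\mathcal Q,\ m_Q(t)>L}m_Q(t)^{1+2/d}\le CW(t)^2,\qquad 0\le t<T^*.
\]
\end{lemma}

\begin{proof}
Since $\rho\le2+2a^2$, there is $C_0$ such that $\int_{3R}|\psi_0|^2\le C_0|R|$ for all cubes $R$ of side $\ell_R\ge1$. Set $L=(\sqrt{C_0}+2)^2$ and fix $t$.

A cube $R$ with $m_R(t)>L|R|$ satisfies $\int_Ra^2\ge|R|$. There are therefore only finitely many such dyadic cubes of side at least one. Let $\mathcal R$ be the family of the maximal ones. They are disjoint, they cover the cubes in the sum, and $m_R(t)\le2^dL|R|$ by maximality. Hence the sum is at most $C\sum_{\mathcal R}\ell_R^{d+2}$.

For $R\in\mathcal R$, take $0\le\zeta\le1$ equal to one on $R$ and supported in $3R$, with $|\nabla\zeta|\le1/\ell_R$. Then
\[
 \Big|\frac{\dd}{\dd s}\|\zeta\psi\|_2^2\Big|=2\Big|\int\zeta\nabla\zeta\cdot J\dd x\Big|\le\frac2{\ell_R}\|\zeta\psi\|_2\|\nabla\psi\|_{L^2(3R)}.
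\]
Between the times $0$ and $t$, the norm $\|\zeta\psi\|_2$ increases by at least $(\sqrt L-\sqrt{C_0})\ell_R^{d/2}$. Thus
\begin{equation}\label{eq:cube}
 \ell_R^{1+d/2}\le\int_0^t\|\nabla\psi(s)\|_{L^2(3R)}\dd s.
\end{equation}
Selecting cubes in order of decreasing size, we find $\mathcal R'\subset\mathcal R$ such that the cubes $3R'$, $R'\in\mathcal R'$, are disjoint, and each $R\in\mathcal R$ lies in $9R'$ for some $R'\in\mathcal R'$ with $\ell_R\le\ell_{R'}$. The disjointness of $\mathcal R$, \eqref{eq:cube} and Minkowski's inequality give
\[
 \sum_{\mathcal R}\ell_R^{d+2}\le9^d\sum_{\mathcal R'}\ell_{R'}^{d+2}\le9^dW(t)^2.\qedhere
\]
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By time reversal we may take $t\ge0$. It suffices to prove the exponential bound for regular solutions. It then extends to all solutions by density and continuous dependence, and the blow-up alternative gives $T^*=\infty$. By \eqref{eq:HE}, $\Hc(\psi_0)$ is controlled by $\En(\psi_0)$.

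\textbf{Case (G1).} Since $F$ vanishes to second order at $\rho=1$, we have $-F(\rho)\le C(a^2+a_+^{2+2/d})$. For $Q\in\mathcal Q$ let $n_Q=\int_Qa_+^2\le m_Q$. The Gagliardo--Nirenberg inequality on $Q$ and Young's inequality give, for any $\eps>0$,
\begin{align*}
 \int_Qa_+^{2+2/d}\dd x&\le C\|\nabla\psi\|_{L^2(Q)}\,n_Q^{1/2+1/d}+Cn_Q^{1+1/d}\\
 &\le\eps\|\nabla\psi\|_{L^2(Q)}^2+C_\eps\big(n_Q+n_Q^{1+2/d}\big).
\end{align*}
We sum over $Q$, using $n_Q^{1+2/d}\le L^{2/d}n_Q$ if $m_Q\le L$ and Lemma \ref{lem:transport} otherwise. This yields
\[
 \frac12K=\Hc(\psi_0)-\int F(\rho)\dd x\le\Hc(\psi_0)+C\eps K+C_\eps(M+W^2).
\]
For small $\eps$ we obtain $K\le C(1+M+W^2)$. By Lemma \ref{lem:M},
\[
 (M+W^2)'\le CK+2WK^{1/2}\le C(1+M+W^2).
\]
Gronwall's lemma bounds $M+W^2$, and hence $K$, by $Ce^{Ct}$.

\textbf{Case (G2).} Let $\varphi$ be the convolution of $\psi_0$ with a fixed mollifier. The quantities $\|\varphi\|_\infty$, $\|\Delta\varphi\|_2$, $\|\psi_0-\varphi\|_2$ and $\||\varphi|-1\|_2$ are bounded in terms of $\En(\psi_0)$. Set $u=\psi-\varphi$. By (G2) and Assumption \ref{ass:K},
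\[
 |f(\rho)|\le C|a|,\qquad \|a\|_2\le\|u\|_2+C.
\]
As $f$ is real-valued,
\[
 \frac12\frac{\dd}{\dd t}\|u\|_2^2=\IM\int\bar u\Big(f(\rho)\varphi-\frac12\Delta\varphi\Big)\dd x\le C(1+\|u\|_2^2).
\]
Thus $\|a\|_2\le Ce^{Ct}$. Moreover $|F(\rho)|\le C(a^2+|a|^3)$, so
\[
 K\le C+C\|a\|_2^2+CK^{d/4}\|a\|_2^{3-d/2}.
\]
Since $d<4$, Young's inequality gives $K\le Ce^{Ct}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
If $f$ is eventually non-decreasing, it is bounded below and (G1) holds. If $f$ is eventually non-increasing, it is bounded above, and for large $\rho$ we have $\rho f(\rho)\ge F(2\rho)-F(\rho)\ge-C\rho^{3/2}$. This is (G2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $g'(1)<0$, apply Theorem \ref{thm:blowup}. If $g'(1)>0$, then $F(\rho)\ge ca^2-C|a|^p$ with $p=2\alpha+2>2$. Hence
\[
 c\,\En(\psi(t))-C\En(\psi(t))^{p/2}\le\Hc(\psi_0).
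\]
If $\En(\psi_0)$ is small, so is the right-hand side by \eqref{eq:HE}. By continuity $\En(\psi(t))$ stays small, and the solution is global.
\end{proof}

\section{A virial inequality adapted to the density}\label{sec:virial}

From now on $d=2$.

\subsection{The obstacle problem}
Let $\mathcal C$ be the space of continuous real functions $h$ on $\R^2$ with a finite limit $h_\infty$ at infinity. For $h\in\mathcal C$ with $h_\infty<0$, define
\[
 e[h]=\max\Big\{\int h\phi-\frac12|\nabla\phi|^2\dd x\ :\ 0\le\phi\in H^1\text{ with compact support}\Big\}.
\]
We recall the standard facts on this problem \cite[Chapters II and IV]{KS}. The maximizer $\phi=\phi[h]$ exists, is unique, and belongs to $W^{2,p}$ for all $p<\infty$. It is the smallest admissible function with $-\Delta\phi\ge h$, and
\begin{equation}\label{eq:obstacle}
 -\Delta\phi=h\mathbf 1_{\{\phi>0\}},\qquad\{h>0\}\subset\{\phi>0\},\qquad e[h]=\frac12\|\nabla\phi\|_2^2.
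\end{equation}
These facts are usually stated on bounded domains, and the following barrier reduces our problem to a large disc. Suppose that $h\le A-\eps$ on $\R^2$ and $h\le-\eps$ outside $B_r$, with $A>\eps>0$. If $\eps R^2=Ar^2$, the radial solution of $-\Delta\bar\phi=A\mathbf 1_{B_r}-\eps\mathbf 1_{B_R}$ that vanishes outside $B_R$ is an admissible supersolution.

By minimality, $\phi[h]$ is non-decreasing, positively homogeneous and subadditive in $h$, and it commutes with rigid motions. By the barrier, the $W^{2,p}$ bounds and uniqueness, it is continuous from $L^\infty$ to $C^1$, with locally uniform bounds on the support. Finally,
\begin{equation}\label{eq:gradient}
 \int(h_2-h_1)\phi[h_1]\dd x\le e[h_2]-e[h_1]\le\int(h_2-h_1)\phi[h_2]\dd x,
\end{equation}
so $\phi[h]$ is the derivative of $e$ at $h$.

To any $h\in\mathcal C$ we associate the maximal function
\[
 \Lambda[h](x)=\inf\{\lambda>h_\infty:\phi[h-\lambda](x)=0\}.
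\]
By the above, $h\le\Lambda[h]\le\sup h$. The map $h\mapsto\Lambda[h]$ is non-decreasing, positively homogeneous and subadditive, and it commutes with translations and with the addition of constants. In particular it is convex, and it is $1$-Lipschitz on $L^\infty$. For $\lambda>h_\infty$ we have
\begin{equation}\label{eq:mass}
 \{\phi[h-\lambda]>0\}=\{\Lambda[h]>\lambda\},\qquad\int_{\{\Lambda[h]>\lambda\}}(h-\lambda)\dd x=0,
\end{equation}
where the second identity follows by integrating \eqref{eq:obstacle}.

The next lemma will control the quantum pressure. Its first step follows Kinnunen's argument for the Hardy--Littlewood maximal function \cite{Kinnunen}.

\begin{lemma}\label{lem:maximal}
Let $h,q\in\mathcal C$ be non-negative with $q_\infty=0$. Assume that $h$ is $C^2$ with bounded derivatives and that $|\nabla h|^2\le4hq$. Let $\omega\ge0$ be continuous with compact support in $[\lambda_1,\infty)$, where $\lambda_1>h_\infty$. Then $\Lambda=\Lambda[h]$ is Lipschitz and
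\[
 \int(\Lambda-h)\,\omega(\Lambda)\frac{|\nabla\Lambda|^2}{4\Lambda}\dd x\le\|\omega\|_1\int_{\{\Lambda>\lambda_1\}}q\dd x.
\]
\end{lemma}

\begin{proof}
Translation invariance and the $L^\infty$ estimate show that $\Lambda$ is Lipschitz. Let $\Lambda_s=\Lambda[h+sq]$. By convexity, the limit
\[
 \dot\Lambda=\lim_{s\searrow0}\frac{\Lambda_s-\Lambda}{s}
\]
exists at every point, and the quotients lie in $[0,\|q\|_\infty]$.

For $\eps>0$ we have $|\nabla h|\le\eps h+q/\eps$. So for any unit vector $n$ and $s>0$,
\[
 h(\cdot+sn)\le\Big(h+\frac s\eps q\Big)+s\eps h+Cs^2.
\]
Applying $\Lambda[\cdot]$ gives $\Lambda(x+sn)\le\Lambda_{s/\eps}(x)+s\eps\Lambda(x)+Cs^2$. At every point of differentiability we conclude that $|\nabla\Lambda|\le\eps\Lambda+\dot\Lambda/\eps$ for all $\eps>0$. That is,
\begin{equation}\label{eq:pointwise}
 |\nabla\Lambda|^2\le4\Lambda\dot\Lambda.
\end{equation}

Next, \eqref{eq:mass} for $h+sq$ and Fubini's theorem give
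\[
 \int_{\R^2}\int_0^{\Lambda_s(x)}\big(\lambda-h(x)-sq(x)\big)\,\omega(\lambda)\dd\lambda\dd x=0.
\]
For $0\le s\le1$, the inner integral vanishes outside a fixed disc and is uniformly Lipschitz in $s$. We may therefore differentiate at $s=0$ from the right by dominated convergence, which yields
\[
 \int(\Lambda-h)\,\omega(\Lambda)\dot\Lambda\dd x=\int q\int_0^\Lambda\omega(\lambda)\dd\lambda\dd x.
\]
The claim follows from \eqref{eq:pointwise} and $\Lambda\ge h$.
\end{proof}

\subsection{The virial functional}
Let $f$ be smooth and let $\psi\in1+C(I;H^N)$, $N\ge6$, be a radial solution of \eqref{eq:NLS}. The local conservation of mass and momentum gives
\begin{equation}\label{eq:rhott}
 \partial_t^2\rho=\partial_j\partial_l\RE(\partial_j\psi\,\partial_l\bar\psi)+\Delta P(\rho)-\frac14\Delta^2\rho,\qquad P(\rho)=\rho f(\rho)-F(\rho).
\end{equation}
Fix levels $2<\lambda_1<\lambda_2\le3$, a continuous probability density $\mu$ supported in $[\lambda_1,\lambda_2]$, and a time-independent radial function $\beta\in1+H^N$ with $\beta\ge\frac14$. At each time set
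\[
 h=\rho+\beta,\qquad\phi_\lambda=\phi[h-\lambda],\qquad\Omega=\{\phi_{\lambda_1}>0\},
\]
and note that $h_\infty=2$. We define
\begin{gather*}
 D=\int\mu(\lambda)\big(e[h-\lambda]-e[h-\lambda-1]\big)\dd\lambda,\\
 \Phi=\int\mu(\lambda)(\phi_\lambda-\phi_{\lambda+1})\dd\lambda,\qquad w=-\Delta\Phi.
\end{gather*}

\begin{proposition}\label{prop:virial}
The function $D$ is non-negative and of class $C^1$ on $I$, and the following hold.
\begin{enumerate}
\item We have $w=0$ outside $\Omega$, $|w|\le3$ and $w\ge\min\{h-\lambda_2,1\}$. Moreover $\int_\Omega(h-\lambda_1)\dd x=0$.
\item We have $|D'|^2\le8D\int_\Omega|\nabla\psi|^2\dd x$.
\item In the sense of distributions,
\[
 D''\ge-\int wP(\rho)\dd x-C\int_\Omega\big(|\nabla\psi|^2+1\big)\dd x,
\]
where $C$ depends only on $\mu$ and $\|\nabla\beta\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda[h]$ and $\Psi_\lambda=\phi_\lambda-\phi_{\lambda+1}$.

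\textbf{Step 1: the weight.} By \eqref{eq:obstacle} and \eqref{eq:mass},
\[
 -\Delta\Psi_\lambda=\begin{cases}1&\text{where }\Lambda>\lambda+1,\\ h-\lambda&\text{where }\lambda<\Lambda\le\lambda+1,\\ 0&\text{where }\Lambda\le\lambda.\end{cases}
\]
Since $0\le h\le\Lambda$, this function lies in $[-3,1]$ and is at least $\min\{h-\lambda,1\}$. Averaging in $\lambda$ and using \eqref{eq:mass} proves (1).

\textbf{Step 2: the first derivative.} By \eqref{eq:gradient} and the continuity of $\phi[\cdot]$, the function $D$ is $C^1$, with
\[
 D'=\int\Phi\,\partial_t\rho\dd x=\int_\Omega\nabla\Phi\cdot J\dd x.
\]
Since $-\Delta\Psi_\lambda=1$ on $\{\phi_{\lambda+1}>0\}$, we have
\[
 e[h-\lambda]-e[h-\lambda-1]=\frac12\|\nabla\Psi_\lambda\|_2^2+\int\phi_{\lambda+1}\dd x\ge\frac12\|\nabla\Psi_\lambda\|_2^2.
\]
On the same open set $\nabla\Psi_\lambda$ is harmonic, so $|\nabla\Psi_\lambda|^2$ is subharmonic there. Testing with $(\phi_{\lambda+1}-\delta)_+$ and letting $\delta\to0$ gives $\int\nabla\phi_{\lambda+1}\cdot\nabla|\nabla\Psi_\lambda|^2\dd x\le0$. As $\rho\le h\le4-\Delta\phi_{\lambda+1}$, it follows that
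\[
 \int\rho|\nabla\Psi_\lambda|^2\dd x\le4\|\nabla\Psi_\lambda\|_2^2.
\]
Jensen's inequality now gives $\int\rho|\nabla\Phi|^2\dd x\le8D$, and (2) follows from the Cauchy--Schwarz inequality.

\textbf{Step 3: the second derivative.} By \eqref{eq:gradient},
\[
 e[h-\lambda]-e[h-\lambda-1]=\int_\lambda^{\lambda+1}\int\phi[h-s]\dd x\dd s.
\]
Since $\phi[\cdot]$ is pointwise convex, $D$ is a convex functional of $h$, with derivative $\Phi$. Therefore
\[
 D(t+s)+D(t-s)-2D(t)\ge\int\Phi(t)\big(\rho(t+s)+\rho(t-s)-2\rho(t)\big)\dd x.
\]
Dividing by $s^2$ and letting $s\to0$, we find $D''\ge\int\Phi\,\partial_t^2\rho\dd x$ in distributions. By \eqref{eq:rhott},
\begin{equation}\label{eq:three}
 \int\Phi\,\partial_t^2\rho\dd x=\int\partial_j\partial_l\Phi\,\RE(\partial_j\psi\,\partial_l\bar\psi)\dd x-\int wP(\rho)\dd x+\frac14\int w\Delta\rho\dd x.
\end{equation}
As $\Phi$ is radial, $-2\Phi'(r)/r$ is the mean of $w$ over $B_r$, and $\Phi''=-w-\Phi'/r$. So $|\nabla^2\Phi|\le C$. Also $\nabla^2\Phi=0$ a.e.\ outside $\Omega$. The first term in \eqref{eq:three} is thus bounded by $C\int_\Omega|\nabla\psi|^2\dd x$.

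\textbf{Step 4: the quantum pressure.} Let $q=|\nabla\psi|^2+|\nabla\beta|^2$. Then $|\nabla h|^2\le(4\rho+1)q\le4hq$, so Lemma \ref{lem:maximal} applies. With $\nu(\lambda)=\mu(\lambda)-\mu(\lambda-1)$, we have $w=\int_0^\Lambda\nu(\lambda)(h-\lambda)\dd\lambda$. Hence $w$ is Lipschitz and
\[
 \nabla w=\Big(\int_0^\Lambda\nu(\lambda)\dd\lambda\Big)\nabla h+(h-\Lambda)\nu(\Lambda)\nabla\Lambda.
\]
The function $\nu$ has mean zero and support in $[\lambda_1,4]$. Thus $\nabla w=0$ a.e.\ outside the set $\{\lambda_1<\Lambda<4\}\subset\Omega$. On this set $\rho\le h\le\Lambda<4$, and so $|\nabla\rho|^2+|\nabla h|^2\le32q$. Lemma \ref{lem:maximal} with $\omega=|\nu|$ gives $\|\nabla w\|_2^2\le C\int_\Omega q\dd x$. Consequently
\[
 \Big|\int w\Delta\rho\dd x\Big|=\Big|\int\nabla w\cdot\nabla\rho\dd x\Big|\le C\int_\Omega q\dd x,
\]
which completes the proof of (3).
\end{proof}

\section{2D blow-up for small data}\label{sec:blowup}

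This section proves Theorem \ref{thm:blowup}. After multiplying $g$ by a cut-off function, we may assume that $g\in C_c^\infty([0,\infty))$.

\subsection{An unstable orbit}
We first construct a solution which leaves the constant state and crosses a fixed density level with positive speed.

\begin{lemma}\label{lem:orbit}
Equation \eqref{eq:NLS} with nonlinearity $g$ has a radial solution $\tpsi\in1+C((-\infty,1];H^N)$ such that $|\tpsi-1|\le\frac14$ and $\|\tpsi(t)-1\|_{H^N}\to0$ as $t\to-\infty$. Moreover, with $\trho=|\tpsi|^2$ and $\rho_1=\max_x\trho(0,x)$,
\begin{enumerate}
\item $\rho_1>1$, and $\trho(t,x)\le\rho_1$ for all $t\le0$ and all $x$;
\item $\partial_t\trho(0,x)>0$ whenever $\trho(0,x)=\rho_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=-g'(1)>0$. Writing the solution as $1+u$ with $u=u_1+iu_2$, the equation becomes $\partial_tu=\mathcal Lu+\mathcal N(u)$, where $\mathcal N$ is smooth and vanishes to second order at $0$. The linear part reads
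\[
 \partial_t\hat u_1=s\hat u_2,\qquad\partial_t\hat u_2=(2\sigma-s)\hat u_1,\qquad s=\tfrac12|\xi|^2.
\]
Differentiating $|\hat u_1|^2+|\hat u_2|^2$ shows that $e^{t\mathcal L}$ has norm at most $e^{\sigma|t|}$ on $H^N$.

For $0<s<2\sigma$ let $\gamma=\sqrt{s(2\sigma-s)}\le\sigma$. Choose a non-zero radial $\omega\in C_c^\infty$, $\omega\ge0$, supported where $\gamma\ge3\sigma/4$. Then $\hat u_1=e^{\gamma t}\omega$, $\hat u_2=(\gamma/s)\hat u_1$ defines a linear solution $u_L$. For $t\le0$ it satisfies
\[
 \|u_L(t)\|_{H^N}\le Ce^{3\sigma t/4},\qquad\RE u_L(t,0)\ge ce^{\sigma t}.
\]
On a small ball of $H^N$ we have $\|\mathcal N(u)-\mathcal N(v)\|\le C(\|u\|+\|v\|)\|u-v\|$. Since $3\sigma/2>\sigma$, the map
\[
 r\mapsto\int_{-\infty}^te^{(t-t')\mathcal L}\mathcal N(u_L+r)(t')\dd t'
\]
is a contraction on the radial functions with $\|r(t)\|_{H^N}\le Be^{3\sigma t/2}$ for $t\le T_0$, if $B$ is large and $T_0$ is sufficiently negative. Its fixed point gives a solution $\tpsi=1+u_L+r$ on $(-\infty,T_0]$. Decreasing $T_0$, we may assume that $|\tpsi-1|\le\frac14$.

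We have $\trho(t,0)>1$ for very negative $t$, and $|\trho-1|\le Ce^{3\sigma t/4}$. Hence $e^{-\sigma t/2}(\trho-1)$ attains a positive maximum on $(-\infty,T_0-1]\times\R^2$. Translate time so that this happens at $t=0$. Then
\[
 \trho(t,x)-1\le e^{\sigma t/2}(\rho_1-1),\qquad t\le0.
\]
This gives (1). It also gives $\partial_t\trho(0,x)\ge\frac\sigma2(\rho_1-1)$ wherever $\trho(0,x)=\rho_1$, which is (2).
\end{proof}

\subsection{The nonlinearity}
Fix a smooth non-decreasing function $\chi$ which vanishes exactly on $[0,\rho_1]$ and equals one for large $\rho$. For a large integer $k$ set
\[
 V_k(\rho)=\rho^k\chi(\rho),\qquad f=g-V_k'.
\]
Then $f$ is smooth, satisfies Assumption \ref{ass:K} for $d=2$, and equals $g$ on $[0,\rho_1]$. With $G(\rho)=\int_1^\rho g$, we have $F=G-V_k$ and $P=P_0-\pi_k$, where
\[
 P_0=\rho g-G\ \text{ is bounded},\qquad\pi_k=\rho V_k'-V_k\ge(k-1)V_k\ge0.
\]
Note that $\pi_k$ vanishes for $\rho\le\rho_1$.

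By Lemma \ref{lem:orbit}(1), $\tpsi$ solves \eqref{eq:NLS} with this $f$ for $t\le0$. Let $\psi$ be its maximal forward continuation, defined for $t<T^*$. It is radial by uniqueness. By Theorem \ref{thm:local}, $\psi-1$ is continuous in $H^2\subset L^\infty$. Since $f$ is smooth, the usual Moser estimates then propagate the $H^N$ regularity up to $T^*$. Letting $t\to-\infty$ shows that $\Hc(\psi)=0$.

It remains to prove that $T^*<\infty$ for large $k$. \emph{All constants below are independent of $k$.} Set
\[
 U=\int V_k(\rho)\dd x,\qquad\Pi=\int\pi_k(\rho)\dd x.
\]
Since $\Hc(\psi)=0$ and $|G|\le Cb$, we have
\begin{equation}\label{eq:energy}
 \Pi\ge(k-1)U,\qquad K\le2U+CM.
\end{equation}

\subsection{An upper bound for the pressure}
The first use of Proposition \ref{prop:virial} is a concavity argument.

\begin{lemma}\label{lem:upper}
There are $\tau_1,C>0$ such that the following holds for all large $k$. If $0<\tau\le\tau_1$ and $T^*>2\tau$, then $\int_0^\tau\Pi\dd t\le C/\tau$.
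\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:virial} with $\beta=1$ and $2<\lambda_1<\lambda_2<1+\rho_1$. On $\{\rho>\rho_1\}$ we have $w\ge\kappa_0:=1+\rho_1-\lambda_2>0$. Moreover,
\[
 (\lambda_1-2)|\Omega|=\int_\Omega(\rho-1)\dd x,\qquad\rho-1\le\tfrac12(\lambda_1-2)+Cb(\rho),
\]
so $|\Omega|\le CM$. Hence $D''\ge\kappa_0\Pi-C(K+M)$.

Let $Y(t)=\int_0^tK$. By Lemma \ref{lem:M}, $M\le C(1+Y)$. For large $k$, \eqref{eq:energy} lets us use half of the term $\kappa_0\Pi$ to dominate any fixed multiple of $K$, up to a multiple of $M$. Thus
\[
 D''\ge\frac{\kappa_0}2\Pi+17K-C_1(1+Y).
\]
Take $\tau_1=\min\{1,1/(2C_1)\}$. Since $Y$ is non-decreasing, integration gives, for $0\le t\le2\tau$,
\[
 D'(t)\ge z(t):=\frac{\kappa_0}2\int_0^t\Pi\dd s+16Y(t)-1-|D'(0)|.
\]

We claim that
\begin{equation}\label{eq:levine}
 \tau z(\tau)\le D(\tau).
\end{equation}
We may assume that $z(\tau)>0$. Then $D'\ge z>0$ on $[\tau,2\tau]$, and $D>0$ there by Proposition \ref{prop:virial}(2). The same inequality gives
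\[
 z'\ge16K\ge\frac{2(D')^2}{D}\ge2z\,\frac{D'}D.
\]
So $z/D^2$ is non-decreasing on $[\tau,2\tau]$, and
\[
 \frac1{D(\tau)}\ge\int_\tau^{2\tau}\frac{D'}{D^2}\dd t\ge\tau\,\frac{z(\tau)}{D(\tau)^2}.
\]
This proves \eqref{eq:levine}.

Finally, Proposition \ref{prop:virial}(2) implies $\sqrt{D(\tau)}\le\sqrt{D(0)}+\int_0^\tau\sqrt{2K}\dd t$, whence $D(\tau)\le2D(0)+4\tau Y(\tau)$. Inserting this in \eqref{eq:levine}, the term containing $Y$ is absorbed and
\[
 \frac{\kappa_0}2\int_0^\tau\Pi\dd t\le1+|D'(0)|+\frac{2D(0)}\tau.
\]
The values $D(0)$ and $D'(0)$ depend only on $\tpsi(0)$, so the lemma follows.
\end{proof}

\subsection{The relative energy}
We now compare $\psi$ with $\tpsi$ for $t\ge0$. Let
\[
 \theta=\log\tpsi,\qquad v=\nabla\IM\theta,\qquad X=\nabla\psi-\psi\nabla\theta,
\]
and define
\[
 \Kr=\|X\|_2^2,\qquad\Mr=\int\trho\,b(\rho/\trho)\dd x.
\]
By \eqref{eq:b}, the integrand of $\Mr$ lies between $(|\psi|-|\tpsi|)^2$ and twice this quantity. Note also that $\IM(\bar\psi X)=J-\rho v$.

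\begin{lemma}\label{lem:relative}
For $0\le t<\min\{1,T^*\}$ we have $|\Mr'|\le C\Kr$ and
\[
 \Big(\frac12\Kr-U\Big)'\le\int\pi_k(\rho)\diver v\dd x+C(\Kr+\Mr).
\]
\end{lemma}

\begin{proof}
Let $s=\rho/\trho$. The continuity equations for $\rho$ and $\trho$ give
\[
 \Mr'=\int b''(s)\nabla s\cdot(J-\rho v)\dd x.
\]
As $X=\tpsi\nabla(\psi/\tpsi)$, we have $|\nabla s||J-\rho v|\le2s|X|^2$. The first claim follows from \eqref{eq:b}.

The function $\theta$ satisfies $i\partial_t\theta=-\frac12(\Delta\theta+\nabla\theta\cdot\nabla\theta)+g(\trho)$. Differentiating this equation and \eqref{eq:NLS} in $x_j$, we obtain
\[
 \Big(i\partial_t+\frac12\Delta-f(\rho)\Big)X_j=\psi\,\partial_j\big(f(\rho)-g(\trho)\big)-(\partial_j\partial_l\theta)X_l.
\]
Since $\nabla^2\theta$ is bounded, it follows that
\begin{equation}\label{eq:Krel}
 \frac12\Kr'\le-\int\nabla\big(f(\rho)-g(\trho)\big)\cdot(J-\rho v)\dd x+C\Kr.
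\end{equation}
Because $\rho\nabla V_k'(\rho)=\nabla\pi_k(\rho)$, the part $-V_k'$ of $f$ contributes
\[
 \int\nabla V_k'(\rho)\cdot(J-\rho v)\dd x=U'+\int\pi_k(\rho)\diver v\dd x
\]
to the right-hand side of \eqref{eq:Krel}. For the remaining part we write
\[
 \nabla\big(g(\rho)-g(\trho)\big)=2g'(\rho)\RE(\bar\psi X)+2\big(\rho g'(\rho)-\trho g'(\trho)\big)\RE\nabla\theta.
\]
The function $r\mapsto r^2g'(r^2)$ is bounded and Lipschitz, and $|\psi|\le C+\big||\psi|-|\tpsi|\big|$. Multiplying by $|J-\rho v|\le|\psi||X|$, we therefore get at most
\[
 C|X|^2+C\big||\psi|-|\tpsi|\big|\,|X|.
\]
Its integral is bounded by $C(\Kr+\Mr)$.
\end{proof}

The pressure term in Lemma \ref{lem:relative} has a favourable sign near the maximum of $\trho(0)$, where the flow is compressive. Elsewhere we correct its sign by a second virial functional.

\begin{lemma}\label{lem:lower}
There is $\tau_2\in(0,1)$ such that, for all large $k$,
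\[
 \Mr(t)\le U(t),\qquad0\le t<\min\{\tau_2,T^*\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: choice of the parameters.} On the compact set $\{\trho(0)=\rho_1\}$ we have $\nabla\trho(0)=0$. By the continuity equation and Lemma \ref{lem:orbit}(2), $\diver v(0)<0$ there. Outside any neighbourhood of this set, $\rho_1-\trho(0)$ is bounded below by a positive constant. Hence there are $A,\kappa>0$ such that
\[
 \diver v(0)-A\big(\rho_1-\trho(0)\big)\le-3\kappa\qquad\text{on }\R^2.
\]
Choose $0<\eps\le\frac13$ with $3A\eps\le\kappa$. Then choose $\tau_2$ such that
\[
 |\trho(t)-\trho(0)|\le\eps,\qquad|\diver v(t)-\diver v(0)|\le\kappa\qquad\text{on }[0,\tau_2]\times\R^2.
\]
We apply Proposition \ref{prop:virial} with
\[
 \beta=2-\trho(0),\qquad\lambda_1=2+2\eps,\qquad\lambda_2=2+3\eps,
\]
and now write $D,w,\Omega$ for the corresponding objects. This is allowed since $\frac9{16}\le\trho\le\frac{25}{16}$. On $\{\rho>\rho_1\}$ we have $w\ge\rho_1-\trho(0)-3\eps$, and therefore
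\begin{equation}\label{eq:sign}
 \diver v-Aw\le-\kappa\qquad\text{wherever }\pi_k(\rho)\ne0.
\end{equation}

\textbf{Step 2: the error terms.} The identity $\int_\Omega(h-\lambda_1)\dd x=0$ gives
\[
 \int_\Omega\big(\rho-\trho(t)\big)\dd x\ge\eps|\Omega|,\qquad\int_\Omega\rho\dd x\le3|\Omega|.
\]
As $\rho-\trho\le\frac\eps2+C(|\psi|-|\tpsi|)^2$, we deduce that $|\Omega|\le C\Mr$. Since $|\nabla\psi|^2\le2|X|^2+C\rho$, it follows that
\[
 \int_\Omega\big(|\nabla\psi|^2+1\big)\dd x\le C(\Kr+\Mr).
\]
Proposition \ref{prop:virial} then yields
\begin{gather}
 D''\ge\int w\,\pi_k(\rho)\dd x-C(\Kr+\Mr),\label{eq:D2}\\
 A|D'|\le\frac14(\Kr+\Mr)+C_2D.\label{eq:D1}
\end{gather}

\textbf{Step 3: the Gronwall argument.} Define the continuous function
\[
 Z=\frac12\Kr-U-AD'+2\Mr+(C_2+1)D.
\]
By \eqref{eq:D1},
\begin{equation}\label{eq:coercive}
 Z+U\ge\frac14\Kr+\Mr+D.
\end{equation}
Combining Lemma \ref{lem:relative} with \eqref{eq:sign}--\eqref{eq:coercive} and \eqref{eq:energy}, we obtain in distributions
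\[
 Z'\le-\kappa\Pi+C(\Kr+\Mr+D)\le C_3Z+\big(C_3-\kappa(k-1)\big)U.
\]
For large $k$ this gives $Z'\le C_3Z$. At $t=0$ we have $\psi=\tpsi$, $\rho\le\rho_1$ and $h\equiv2$, so every term of $Z$ vanishes. Hence $Z\le0$, and \eqref{eq:coercive} gives $\Mr\le U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $\tau=\min\{\tau_1,\tau_2\}$, and suppose that $T^*>2\tau$ for some large $k$. By Lemmas \ref{lem:upper} and \ref{lem:lower} and by \eqref{eq:energy},
\begin{equation}\label{eq:small}
 \int_0^\tau(\Mr+U)\dd t\le\frac2{k-1}\int_0^\tau\Pi\dd t\le\frac{C}{(k-1)\tau}.
\end{equation}
On the other hand, by Lemma \ref{lem:orbit}(2) there are $\eta>0$ and a non-empty open set $O\subset(0,\tau)\times\R^2$, both independent of $k$, such that $\trho\ge\rho_1+2\eta$ on $O$. At each point of $O$ there are two possibilities:
\begin{itemize}
\item $\rho\ge\rho_1+\eta$, and then $V_k(\rho)\ge\chi(\rho_1+\eta)>0$;
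\item $\rho<\rho_1+\eta$, and then $(|\psi|-|\tpsi|)^2\ge c\eta^2$.
\end{itemize}
The left-hand side of \eqref{eq:small} is thus bounded below by a positive constant independent of $k$. This is impossible when $k$ is large.

We conclude that $T^*\le2\tau$ for all sufficiently large $k$. By Theorem \ref{thm:local}, $\En(\psi(t))\to\infty$ as $t\nearrow T^*$. Since $\psi=\tpsi$ for $t\le0$, the behaviour as $t\to-\infty$ is given by Lemma \ref{lem:orbit}.
\end{proof}

\end{document}
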